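\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\T{\mathbb T}
\def\Nb{\overline{\mathbb N}}
\def\K{{\mathcal K}}
\def\LL{{\mathcal L}}
\def\Prim{\operatorname{Prim}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\begin{document}
\title[One-Sided Ideals of Graph Algebras]{The One-Sided Ideals and Hilbert Modules of the $C^*$-Algebras of Infinite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an arbitrary countable directed graph. We classify up to isomorphism the closed right ideals of $C^*(E)$, and more generally all countably generated Hilbert $C^*(E)$-modules, and we decide when one of them embeds in another. The Hong--Szyma\'nski description of the primitive ideal space is the two-sided case.
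\end{abstract}

\maketitle
\addtocounter{section}{-1}

\section{Introduction}

The aim of this article is to extend the classification of ideals of a graph algebra $C^*(E)$, due to Hong and Szyma\'nski \cite{hs}, from two-sided to one-sided ideals. There are two main results, and both hold for every countable directed graph. Theorem \ref{classification} lists, without repetitions, all countably generated Hilbert $C^*(E)$-modules. Theorem \ref{embedding} determines when one such module embeds in another, and so singles out the closed right ideals (Corollary \ref{rightideals}). Two-sided ideals satisfy $I\subseteq I'$ precisely when $\ell^2(I)$ embeds in $\ell^2(I')$. Hence the two theorems contain the two main results of \cite{hs}, namely the list of primitive ideals which are not gauge-invariant and the description of the hull-kernel topology (Corollary \ref{twosided}).

We show that each module has a unique normal form
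$$ P(x)\oplus\bigoplus_L Z_L(d_L). $$
Here $x$ is a countable sum of elements of the graph monoid, and $P(x)$ is the corresponding direct sum of projective modules. The index $L$ runs over the loops which have no exits modulo the ideal absorbed by $x$. Each $d_L:\T\to\{0,1,\ldots,\infty\}$ is a lower semicontinuous function with minimum $0$, and $Z_L(d_L)$ is built from Toeplitz operators along $L$. The two-sided ideals correspond to the case in which $x=\infty\cdot x$ and the $d_L$ take only the values $0$ and $\infty$.

The two-sided theory is well developed. Finite Cuntz--Krieger algebras were treated by an Huef and Raeburn \cite{hr}, and the gauge-invariant ideals of arbitrary graph algebras by Bates, Hong, Raeburn and Szyma\'nski \cite{bhrs}. Gabe \cite{g} corrected a point in the closure formula of \cite{hs}, and Carlsen and Sims \cite{cs} recast the result as a description of the ideal lattice, for row-finite graphs without sinks. It has since been extended to singly generated dynamical systems by Katsura \cite{k}, to many families of commuting local homeomorphisms by Brix, Carlsen and Sims \cite{bcs}, and to large classes of \'etale groupoids by Christensen and Neshveyev \cite{cn1,cn2,cn3}. These extensions enlarge the class of algebras, and all of them concern two-sided ideals.

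For one-sided ideals, general theory covers two extreme cases. If $E$ satisfies Condition (K) then $C^*(E)$ has real rank zero, and the problem reduces to the classification of projections by Ara, Moreno and Pardo \cite{amp}. If no loop has an exit then $C^*(E)$ has stable rank one, and a module is determined by its Cuntz class, by a theorem of Coward, Elliott and Ivanescu \cite{cei}. The closest result beyond these cases that we know of is Chan's recent computation of the Cuntz semigroup for finite graphs \cite{ch}. However, Cuntz classes determine neither isomorphism nor embeddability, even for graphs with two vertices. For instance, the algebra of quantum $SU(2)$ has a continuum of non-isomorphic right ideals in the Cuntz class of the unit (Example \ref{su2}).

Our main outside tools are \cite{amp}, the relative stabilization theorem of Ciuperca, Robert and Santiago \cite{crs}, and the classification of Hilbert $C(\T)$-modules \cite{rt}. Describing a large module by an ideal and a small module over the quotient is an idea familiar from P\v{r}\'{\i}hoda's work on projective modules \cite{p}. From \cite{hs} we use the representations attached to loops and the lemmas on their kernels, but not the two main theorems.

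In \S1 we fix notation and state the results we quote. In \S2 we prove the classification. Its central step is Lemma \ref{approximation}, a Gram--Schmidt process which runs down the components of a finite subgraph. In \S3 we determine the embedding order and return to two-sided ideals. Three examples are worked out in \S4.

\section{Preliminaries on graph algebras and Hilbert modules}

Let $E=(E^0,E^1,r,s)$ be a countable directed graph. Then $A=C^*(E)$ is the universal $C^*$-algebra generated by mutually orthogonal projections $p_v$, $v\in E^0$, and partial isometries $s_e$, $e\in E^1$, with mutually orthogonal ranges, such that $s_e^*s_e=p_{r(e)}$, $s_es_e^*\leq p_{s(e)}$, and $p_v=\sum_{s(e)=v}s_es_e^*$ if $0<|s^{-1}(v)|<\infty$. We write $v\geq w$ if there is a path from $v$ to $w$. The classes of the relation $v\geq w\geq v$ are the \emph{components} of $E$. Ideals are closed, and two-sided unless stated otherwise. The gauge-invariant ideals are exactly those generated by projections (cf. \cite[Theorem 3.6]{bhrs}).

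A loop $L$ with no repeated vertices is \emph{isolated} if every loop through one of its vertices uses only edges of $L$. Let $\LL(E)$ contain one isolated loop from each class of cyclic permutations. By \cite[Lemma 2.1]{hs}, this set is in bijection with the set of maximal tails denoted there by ${\mathcal M}_\tau(E)$. Condition (K) says that $\LL(E)=\emptyset$. For $L\in\LL(E)$ we put
$$ p_L=p_{r(L)},\qquad q_L=p_L-s_Ls_L^*, $$
and we let $J_L$ be the ideal generated by $p_L$. Thus $q_L=0$ if and only if $L$ has no exits. Since $s_L$ is an isometry in $p_LAp_L$, there is a unital completely positive map $T_L:C(\T)\to p_LAp_L$ with $T_L(z^n)=s_L^n$ for $n\geq0$. It satisfies $s_L^*T_L(f)s_L=T_L(f)$.

The following facts are contained in \cite[Definition 2.2 and Lemmas 2.5, 2.6, 2.8]{hs}. There are irreducible representations $\rho_{L,t}$, $t\in\T$, of $A$ on one Hilbert space ${\mathcal H}_L$. The maps $t\mapsto\rho_{L,t}(a)$ are norm continuous, and constant for $a=p_v$. The projection $\rho_{L,t}(p_L)$ has rank one. The kernel $R_{L,t}$ of $\rho_{L,t}$ is generated by $s_L-tp_L$ and an ideal $N_L$, which is the largest gauge-invariant ideal in $R_{L,t}$ and does not depend on $t$. There is a surjection $\sigma_L:p_LAp_L\to C(\T)$ with $\sigma_L(s_L)=z$ and kernel $p_LN_Lp_L$. As the gauge action permutes the $R_{L,t}$, it follows that
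\begin{equation}\label{sandwich}
N_L=\bigcap_{t\in\T}R_{L,t},\qquad R_{L,t}\subseteq N_L+J_L.
\end{equation}

By a \emph{module} we mean a countably generated right Hilbert module. Submodules are closed, and they are countably generated because $A$ is separable. Embeddings and isomorphisms preserve inner products; an embedding need not have complemented range. We write $H^\infty$ for the sum of countably many copies of $H$, and $\ell^2(I)=I^\infty$. We use three known results.
\begin{description}
\item[(M1)] If $\ip HH$ generates the ideal $I$ then $H^\infty\cong\ell^2(I)$. If $H=HI$ then $H\oplus\ell^2(I)\cong\ell^2(I)$ (Kasparov's theorem). See \cite{mp}.
\item[(M2)] If $H/HI\cong H'/H'I$ then $H\oplus\ell^2(I)\cong H'\oplus\ell^2(I)$ \cite[Theorem 2]{crs}.
\item[(M3)] A $C(\T)$-module with fibre dimension $d$ is isomorphic to the sum $\bigoplus_{k\geq1}C_0(\{d\geq k\})$; see \cite{rt}, or combine \cite[Theorem 3.2]{rt} with \cite[Theorem 3]{cei}.
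\end{description}

For $L\in\LL(E)$ the space $H_L=Hp_L/HN_Lp_L$, with inner product $\sigma_L(\ip\cdot\cdot)$, is a $C(\T)$-module. Its fibre dimension is a lower semicontinuous function
$$ \dim_LH:\T\longrightarrow\Nb=\{0,1,\ldots,\infty\}. $$
The fibre at $t$ is $H\otimes_{\rho_{L,t}}{\mathcal H}_L$, because $\rho_{L,t}(p_L)$ projects onto a cyclic vector. Hence $\dim_LH(t)=0$ if and only if $H=HR_{L,t}$.

We regard $m$-tuples of vectors in $H$ as elements of a Hilbert $M_m(A)$-module, with $\ip\xi\eta=(\ip{\xi_i}{\eta_j})$. If $p\in M_m(A)$ is a projection, a \emph{$p$-vector} is a tuple $\eta$ with $\ip\eta\eta=p$. It generates a complemented copy of $pA^m$, with projection $\xi\mapsto\eta\ip\eta\xi$. If $\eta=\eta p$ and $\|\ip\eta\eta-p\|<1$, we can \emph{normalize} $\eta$ to the $p$-vector $\eta\ip\eta\eta^{-1/2}$. A module is \emph{compact} if its identity operator is compact, or equivalently if it is isomorphic to some $pA^m$. It is \emph{discrete} if it is a countable direct sum of compact modules. A continuous family of projections has constant rank. Therefore $\dim_LH$ is constant whenever $H/HN_L$ is discrete.

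Let $V(A)$ be the monoid of isomorphism classes of compact modules. Following Nazemian and Smertnig \cite{ns}, we call two sequences in $V(A)$ \emph{braided} if, after summing over suitable consecutive finite blocks, they take the forms
$$ (z_1,\,z_2+z_3,\,z_4+z_5,\ldots)\quad\text{and}\quad(z_1+z_2,\,z_3+z_4,\ldots). $$
The next lemma is the Hilbert module version of a standard algebraic fact.

\begin{lemma}\label{braid}
Let $Q_n,Q'_n$ be compact modules. Then $\bigoplus Q_n\cong\bigoplus Q'_n$ if and only if $([Q_n])$ and $([Q'_n])$ are braided.
\end{lemma}
\begin{proof}
Sufficiency is clear. Suppose that $\bigoplus Q_n=\bigoplus Q_n'$. The projection onto $Q_1$ is compact. For large $n$ it is therefore close, and hence unitarily equivalent, to a projection with range in $Q'_1\oplus\cdots\oplus Q'_n$. This gives a compact $Q$ with
$$ Q_1\oplus Q\cong Q'_1\oplus\cdots\oplus Q'_n,\qquad \bigoplus_{k>1}Q_k\cong Q\oplus\bigoplus_{k>n}Q'_k. $$
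Put $z_1=[Q_1]$ and $z_2=[Q]$. Apply the same argument to the copy of $Q$ in $\bigoplus_{k>1}Q_k$, and continue back and forth.
\end{proof}

We denote by $V_\sigma(E)$ the set of sequences in $V(A)$ modulo braiding. Its elements are written $x=\sum x_n$, and $P(x)$ is the corresponding discrete module. By Lemma \ref{braid}, countable sums are well defined in $V_\sigma(E)$.

Finally, suppose that $E$ is row-finite, possibly with sinks.
\begin{description}
\item[(G1)] The gauge-invariant ideals are the
$I_K=\overline{\operatorname{span}}\{s_\mu s_\nu^*:r(\mu)=r(\nu)\in K\}$ with $K\subseteq E^0$ hereditary and saturated, and $A/I_K=C^*(E\setminus K)$ \cite[Theorem 4.1]{bprs}.
\item[(G2)] $V(A)$ is the graph monoid, with generators $[p_v]$ and relations $[p_v]=\sum_{s(e)=v}[p_{r(e)}]$ for $v$ not a sink \cite[Theorem 7.1]{amp}. So every discrete module is a sum of modules $p_vA$.
\item[(G3)] If $\LL(E)=\emptyset$ then $A$ has real rank zero \cite[Theorem 2.5]{hs3}. Real rank zero passes to quotients, hereditary subalgebras and stably isomorphic algebras, and it yields an approximate unit of projections \cite{bp}.
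\end{description}
In this case $N_L=I_K$ with $K=\{v:v\not\geq r(L)\}$. A path ending in this set is not an initial segment of any power of $L$. Hence
\begin{equation}\label{escape}
\lim_{n\to\infty}\|as_L^n\|=0\quad\text{for all }a\in N_L.
\end{equation}
Any gauge-invariant ideal $I$ with $p_L\notin I$ is contained in $N_L$. Then $L$ is an isolated loop of the quotient graph, and $\dim_L(H/HI)=\dim_LH$. The loops without exits in the quotient graph are exactly those $L\in\LL(E)$ for which $q_L\in I$ and $p_L\notin I$.

\section{The Hilbert modules}

In this section we construct a family of modules and show that every module is isomorphic to exactly one of them. We say that $H$ \emph{absorbs} a projection $p\in A$ if $H\cong H\oplus(pA)^\infty$. Accordingly, $x\in V_\sigma(E)$ absorbs $p$ if $x=x+\infty[p]$.

\begin{definition}\label{models}
Let $E$ be a countable directed graph and $L\in\LL(E)$. For an open set $U\subseteq\T$, let $Z_L(U)\subseteq p_LA$ be the closed right ideal generated by $T_L(C_0(U))$. For a lower semicontinuous $f:\T\to\Nb$ put
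$$ Z_L(f)=\bigoplus_{k\geq1}Z_L(\{f\geq k\}). $$
An \emph{admissible pair} $(x,d)$ consists of $x\in V_\sigma(E)$ and lower semicontinuous functions $d_L:\T\to\Nb$, $L\in\LL(E)$, such that
\begin{enumerate}
\item $\min d_L=0$ for every $L$;
\item $d_L=0$ unless $x$ absorbs $q_L$ and does not absorb $p_L$.
\end{enumerate}
For such a pair we set
$$ H(x,d)=P(x)\oplus\bigoplus_{L\in\LL(E)}Z_L(d_L). $$
\end{definition}

Note that $Z_L(\T)=p_LA$ and $\dim_LZ_L(f)=f$.

\begin{remark}\label{rowfinite}
Let $E'$ be a desingularization of $E$. It is row-finite, and $C^*(E)$ is a full corner in $C^*(E')$ \cite[Theorem 2.11]{dt}. The inclusion preserves the $p_v$, and it matches the $s_\mu$ for paths in $E$ with those for paths in $E'$ that begin and end in $E^0$. Every loop of $E'$ meets $E^0$, so we may identify $\LL(E)$ with $\LL(E')$ in such a way that each $s_L$ is preserved. The Morita equivalence respects direct sums, embeddings, compact modules, the modules $Z_L(U)$, gauge-invariant ideals and the ideals $R_{L,t}$. It therefore suffices to prove our results for row-finite graphs. \emph{In all the lemmas and proofs of \S2 and \S3 we assume that $E$ is row-finite.}
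\end{remark}

We need two elementary tools. The first is a variant of a lemma of Robert and Santiago \cite{rs}.

\begin{lemma}\label{perturb}
Let $D\subseteq A$ be a $C^*$-subalgebra, and let $\xi$ be an $m$-tuple in $H$ with $\operatorname{dist}(\ip\xi\xi,M_m(D))<\delta$. Then there is an $m$-tuple $\xi'$ in $H$ with $\ip{\xi'}{\xi'}\in M_m(D)$ and $\|\xi-\xi'\|\leq3\sqrt\delta$.
\end{lemma}
\begin{proof}
Choose a self-adjoint $a\in M_m(D)$ with $\delta'=\|\ip\xi\xi-a\|<\delta$. Let $g(t)=0$ for $t\leq\delta$ and $g(t)=((t-\delta)/(t-\delta'))^{1/2}$ for $t>\delta$. Put $\zeta=\xi g(a)$ and $b=(a-\delta)_+\in M_m(D)$. Since $t(1-g(t))^2\leq\delta$, we have $\|\xi-\zeta\|^2\leq2\delta$. Also $b\leq\ip\zeta\zeta\leq b+2\delta$. Thus $b^{1/2}$ lies in the closed right ideal generated by $|\zeta|=\ip\zeta\zeta^{1/2}$, and $\|b^{1/2}-|\zeta|\|\leq\sqrt{2\delta}$. Let $\xi'$ be the image of $b^{1/2}$ under the embedding of that right ideal given by $|\zeta|c\mapsto\zeta c$. Then $\ip{\xi'}{\xi'}=b$ and $\|\xi-\xi'\|\leq2\sqrt{2\delta}$.
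\end{proof}

\begin{lemma}\label{lift}
Let $I$ be a gauge-invariant ideal. Every compact submodule $\bar Q$ of $H/HI$ is the image of a compact submodule $Q$ of $H$. If $q_L\in I$, $p_L\notin I$ and $\bar Q\cong p_L(A/I)$, then we may take $Q\cong p_LA$.
\end{lemma}
\begin{proof}
Let $I=I_K$. By (G2), $\bar Q$ is generated by a $p$-vector, where $p$ is a diagonal matrix of projections $p_v$ with $v\notin K$. Lift it to a tuple $\eta=\eta p$ in $H$. Then $\ip\eta\eta-p$ has entries in $I$. Consider the paths $\mu$ from $v$ whose last vertex, and no other, lies in $K$. The finite sums of the projections $s_\mu s_\mu^*$ form an approximate unit of $p_vIp_v$. So there is a projection $p'\leq p$ with entries in $I$ such that $\eta(p-p')$ can be normalized to a $(p-p')$-vector. This vector generates the required $Q$.

For the last assertion take $p=p_L$ and normalize $\eta s_L^n$ instead. This is possible for large $n$ by (\ref{escape}). The image is still $\bar Q$, since $s_L$ is unitary in $p_L(A/I)p_L$.
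\end{proof}

In this lemma $Q^\perp$ maps onto $\bar Q^\perp$. Hence an orthogonal sequence of compact submodules lifts, term by term, to an orthogonal sequence.

A bounded sequence $(\eta_n)$ in $H$ is \emph{weakly null} if $\|\ip{\eta_n}\xi\|\to0$ for all $\xi\in H$. In a compact module such a sequence tends to $0$ in norm. Let $I_\infty(H)$ be the ideal generated by the vertex projections absorbed by $H$. We call $H$ \emph{reduced} if $I_\infty(H)=0$. Direct summands of a reduced module are reduced.

\begin{lemma}\label{absorb}
Let $H$ be a module and $I=I_\infty(H)$.
\begin{enumerate}
\item We have $H\cong H\oplus\ell^2(I)$. A projection $p$ is absorbed by $H$ if and only if $p\in I$, and if and only if $H$ contains a weakly null sequence of $p$-vectors.
\item The $A/I$-module $H/HI$ is reduced.
\item If $Q$ is compact then $I_\infty(Q\oplus H)=I$.
\item If $H$ is discrete and $p_L\notin I$, then $H=Q\oplus H'$ with $Q$ compact and $H'=H'N_L$.
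\end{enumerate}
\end{lemma}
\begin{proof}
Ad 1. An absorbed projection clearly has a weakly null sequence. Conversely, let each of the projections $p_1,p_2,\ldots$ have one, and let $(\xi_k)$ be dense in $H$. We choose mutually orthogonal $p_n$-vectors $\eta_n$ with $\|\ip{\eta_n}{\xi_k}\|<2^{-n}$ for $k\leq n$. To get $\eta_n$, take a distant term of the sequence for $p_n$, subtract its small projection onto $\eta_1A+\cdots+\eta_{n-1}A$, and normalize. The series $\sum_n\eta_n\ip{\eta_n}\xi$ converges for $\xi=\xi_k$, and hence for all $\xi$. So $\bigoplus p_nA$ is a direct summand of $H$.

Repeating each projection infinitely often, we obtain the criterion by sequences and, by (M1), the isomorphism $H\cong H\oplus\ell^2(I)$. By (M1) again, each projection in $I$ is absorbed. An absorbed projection is equivalent to a sum of absorbed vertex projections by (G2), so it lies in $I$.

Ad 2. If $H/HI$ absorbs $p_v$, then (M2) and part 1 show that $H$ absorbs $p_v$. Thus $p_v\in I$.

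Ad 3. The $Q$-components of a weakly null sequence of $p$-vectors tend to $0$, so the $H$-components can eventually be normalized.

Ad 4. Write $H=\bigoplus p_{v_n}A$. If $v_n\geq r(L)$ then $p_{v_n}A$ contains a $p_L$-vector. By part 1, this happens for only finitely many $n$.
\end{proof}

The next lemma shows that the dimension of a reduced module cannot vary along a loop with an exit.

\begin{lemma}\label{reduced}
Let $H$ be reduced and $L\in\LL(E)$.
\begin{enumerate}
\item If $L$ has an exit then $H/HN_L$ is compact, and so $\dim_LH$ is constant.
\item In any case $H/H(N_L+J_L)$ is compact.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(u_n)$ be an approximate unit of $\K(H)$ with $u_{n+1}u_n=u_n$, and put $Y_n=\overline{(1-u_n)H}$. A bounded sequence $\eta_n\in Y_n$ is weakly null, since $u_{n-1}\eta_n=0$. So for every projection $p\neq0$ some $Y_n$ contains no $p$-vector. Note also that if $Y_n=Y_nI$ for an ideal $I$, then $u_n$ induces the identity on $H/HI$, which is therefore compact.

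Ad 1. Choose $Y_n$ with no $q_L$-vector. Let $\xi\in Y_np_L$ and $f=\sigma_L(\ip\xi\xi)$. By (\ref{escape}),
$$ \lim_{k\to\infty}\ip{\xi s_L^kq_L}{\xi s_L^kq_L}=q_LT_L(f)q_L=\Big(\int_\T f\Big)q_L. $$
If $f\neq0$ then scaling and normalizing produces a $q_L$-vector in $Y_n$. Thus $\dim_LY_n=0$, and $Y_n=Y_nN_L$ by (\ref{sandwich}).

Ad 2. Choose $Y_n$ with no $p_L$-vector. If $\dim_LY_n\geq1$ everywhere, then by (M3) there is $\xi\in Y_np_L$ with $\sigma_L(\ip\xi\xi)=1$. By (\ref{escape}), some $\xi s_L^k$ can then be normalized to a $p_L$-vector. So $\dim_LY_n$ has a zero, and $Y_n=Y_n(N_L+J_L)$ by (\ref{sandwich}).
\end{proof}

Let $\LL_0\subseteq\LL(E)$ be the set of loops without exits. For $L\in\LL_0$ we have $p_LAp_L=C(\T)$ and $J_LN_L=0$, and $J_{L'}\subseteq N_L$ for all other $L'\in\LL_0$. By (M3) and Morita equivalence,
\begin{equation}\label{noexit}
HJ_L\cong Z_L(\dim_LH)\quad\text{for every module $H$ and }L\in\LL_0.
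\end{equation}
Put $J_0=\bigoplus_{L\in\LL_0}J_L$. A direct summand of $H$ is \emph{standard} if it has the form $Q\oplus Z$ with $Q$ compact and $Z=ZJ_0$. A tuple in $H$ is \emph{approximable} if for every $\varepsilon>0$ it lies within $\varepsilon$ of a tuple in a standard summand.

\begin{lemma}\label{approximation}
Every tuple in a reduced module is approximable.
\end{lemma}
\begin{proof}
\emph{Step 1: loops without exits.} Let $H$ be reduced and $L\in\LL_0$. By Lemmas \ref{reduced} and \ref{lift}, some compact $Q\subseteq H$ maps onto $H/H(N_L+J_L)$. Then
$$ Q^\perp=Q^\perp(N_L+J_L)=Q^\perp J_L\oplus Q^\perp N_L. $$
So $Q\oplus Q^\perp J_L$ is a standard summand containing $HJ_L$. Its complement is reduced, and we may repeat the argument there. Hence $H(J_{L_1}+\cdots+J_{L_k})$ lies in a standard summand for any $L_1,\ldots,L_k\in\LL_0$.

\emph{Step 2: finite subgraphs.} For a finite $S\subseteq E^0$ let $F$ be the graph with $F^1=s^{-1}(S)$ and $F^0=S\cup r(F^1)$. Suppose that a component of $E$ meets $S$ and contains a loop which is not isolated. Some vertex then emits two edges within that component. We add to $S$ the vertices of one loop which passes through these two edges and through all vertices of $S$ in the component. After this has been done for each such component, every isolated loop of $F$ is isolated in $E$.

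The $p_v,s_e$ with $v\in F^0$, $e\in F^1$ generate a subalgebra $B\cong C^*(F)$, by the gauge-invariant uniqueness theorem \cite[Theorem 2.1]{bprs}. These subalgebras form a directed family with dense union. For a hereditary set $W$ of vertices of $F$, let $B_W$ be the ideal of $B$ generated by $\{p_v:v\in W\}$. By Lemma \ref{perturb} it suffices to fix $F$ and prove the following for all $W$.
\begin{quote}
$(*)$ If $\xi$ is a tuple in a reduced $A$-module $H$ and $\ip\xi\xi$ has entries in $B_W$, then $\xi$ is approximable.
\end{quote}

We use induction on $|W|$. Let $X\subseteq H$ be the Hilbert $B$-module generated by $\xi$, so that $X=XB_W$. If every vertex of $W$ lies on a loop in $\LL_0$, then Step 1 applies. Otherwise, among the components of $E$ which meet $W$ and are not loops without exits, choose one, $C$, which is maximal for $\geq$. No path in $E$ leads from $W'=W\setminus C$ to $C$. In particular $W'$ is hereditary in $F$.

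It is now enough to find, for each $\varepsilon>0$, a compact $Q\subseteq H$ such that the component $\xi'$ of our tuple in $Q^\perp$ satisfies
\begin{equation}\label{goal}
\operatorname{dist}(\ip{\xi'}{\xi'},M_m(B_{W'}))<\varepsilon^2,
\end{equation}
where $m$ is the length of the tuple. Indeed, Lemma \ref{perturb} then moves $\xi'$ by at most $3\varepsilon$ inside $Q^\perp$ to a tuple covered by the inductive hypothesis. Adding $Q$ to a standard summand of $Q^\perp$ gives a standard summand of $H$.

Let $G$ be the subgraph of $F$ spanned by $W\cap C$. Any loop of $F$ which meets $G$ lies in $G$. So an isolated loop of $G$ is isolated in $F$, and hence in $E$.

\emph{Step 3: $G$ has no isolated loop.} The projection $\sum_{v\in G^0}p_v$ is full in $B_W/B_{W'}$, and its corner is generated by a Cuntz--Krieger $G$-family. By (G3), the algebras $B_W/B_{W'}$ and $\K(X/XB_{W'})$ have real rank zero. So the image of $\xi$ is at distance less than $\varepsilon$ from a compact submodule of $X/XB_{W'}$. By Lemma \ref{lift}, applied to the graph $F$, this submodule lifts to one generated by a $p$-vector $\eta$ in $X$. Let $Q\subseteq H$ be the $A$-module generated by $\eta$. Then $\xi'=\xi-\eta\ip\eta\xi$ is a tuple in $X$ of norm less than $\varepsilon$ modulo $XB_{W'}$. This is (\ref{goal}).

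\emph{Step 4: $G$ has an isolated loop $L$.} In this case $C$ is the vertex set of $L$, the loop $L$ has an exit, and $B_{W'}\subseteq N_L$. The algebra $p_LBp_L/p_LB_{W'}p_L$ is generated by the image of $s_L$, which is unitary, and $\sigma_L$ maps this algebra onto $C(\T)$. Therefore
\begin{equation}\label{kernel}
p_LBp_L\cap\ker\sigma_L=p_LB_{W'}p_L.
\end{equation}
The span of $Xp_LB+XB_{W'}$ is dense in $X$, and standard summands are submodules. So it suffices to treat a tuple of the form $(\xi,\zeta)$, where $\xi$ has entries in $Xp_L$ and $\zeta$ has entries in $XB_{W'}$.

By Lemma \ref{reduced} and (M3), $H_L$ is a finite or infinite sum of copies of $C(\T)$. Lifting sufficiently many basis vectors, we get a tuple $\eta$ in $Hp_L$ such that, with $g=\sigma_L(\ip\eta\xi)$,
$$ \sigma_L(\ip\eta\eta)=1,\qquad \|\sigma_L(\ip\xi\xi)-g^*g\|<\varepsilon^2. $$
The inner products involving $\eta$ need not lie in $B$. To remedy this, put $\eta_n=\eta s_L^n$ and $b_n=s_L^{*n}T_L(g)$, all operations being entrywise. The matrices $b_n$ are uniformly bounded and have entries in $p_LBp_L$. By (\ref{escape}),
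$$ \ip{\eta_n}{\eta_n}\to\operatorname{diag}(p_L,\ldots,p_L),\qquad \ip{\eta_n}\xi-b_n\to0,\qquad\ip{\eta_n}\zeta\to0. $$
For large $n$, normalize $\eta_n$ and let $Q_n$ be the compact submodule it generates. The matrix of inner products of the component of $(\xi,\zeta)$ in $Q_n^\perp$ is
$$ \begin{pmatrix}\ip\xi\xi-b_n^*b_n&\ip\xi\zeta\\ \ip\zeta\xi&\ip\zeta\zeta\end{pmatrix}+o(1). $$
The three blocks involving $\zeta$ have entries in $B_{W'}$. The remaining block has entries in $p_LBp_L$, and $\sigma_L$ sends it to $\sigma_L(\ip\xi\xi)-g^*g$. By (\ref{kernel}), inequality (\ref{goal}) holds with $Q=Q_n$ for large $n$.
\end{proof}

We turn to uniqueness. The function $d_L$ cannot in general be read off from $\dim_LH(x,d)$, which may be identically infinite. We recover it by means of a Fredholm index.

\begin{lemma}\label{unique}
Let $(x,d)$ and $(x',d')$ be admissible pairs.
\begin{enumerate}
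\item $I_\infty(H(x,d))=I_\infty(P(x))$.
\item If $H(x,d)\cong H(x',d')$ then $x=x'$ and $d=d'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $H=H(x,d)$, $P=P(x)$ and $P'=P(x')$.

Ad 1. Clearly $I_\infty(P)\subseteq I_\infty(H)$. After passing to the quotient by $I_\infty(P)$, we may assume that $P$ is reduced, and we must show that $H$ is reduced. All loops with $d_L\neq0$ now belong to $\LL_0$. Suppose that $H$ absorbs $p_v$.

If $v\geq r(L)$ for some $L$ with $d_L\neq0$, then $H$ absorbs $p_L$. Choose $t$ with $d_L(t)=0$. The module $H/HR_{L,t}=P/PR_{L,t}$ is compact by Lemma \ref{absorb}(4). But it contains a weakly null sequence of vectors of norm one, which is impossible. If there is no such $L$, then $Z_L(d_L)p_v=0$ for every $L$. All $p_v$-vectors of $H$ then lie in $P$, so $P$ absorbs $p_v$. This is again impossible.

Ad 2. By part 1, $I_\infty(P)=I_\infty(P')$. By (M2) and Lemma \ref{absorb}(1), $P\cong P'$ as soon as this holds modulo that ideal. So we may assume that $P$ and $P'$ are reduced, and that $d,d'$ are supported on $\LL_0$.

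Fix $L\in\LL_0$ and work over $\bar A=A/N_L$. By Lemma \ref{absorb}(4), the given isomorphism becomes a unitary
$$ u=\begin{pmatrix}a&u_{12}\\u_{21}&u_{22}\end{pmatrix}:p\bar A^n\oplus Z_L(d_L)\longrightarrow p'\bar A^n\oplus Z_L(d_L'), $$
where $p,p'$ are diagonal matrices of vertex projections and zeros, and $a\in p'M_n(\bar A)p$. The matrices $p-a^*a=u_{21}^*u_{21}$ and $p'-aa^*=u_{12}u_{12}^*$ have entries in $J_L$, and $\rho_{L,t}(J_L)$ consists of compact operators. Thus the $\rho_{L,t}(a)$ form a norm continuous family of Fredholm operators between two fixed Hilbert spaces. Let $k$ be their common index.

The unitary $u\otimes_{\rho_{L,t}}1$ has compact off-diagonal blocks. Hence $u_{22}\otimes_{\rho_{L,t}}1$ is a Fredholm operator of index $-k$ from a space of dimension $d_L(t)$ to one of dimension $d'_L(t)$. It follows that $d'_L(t)=d_L(t)+k$ for all $t$, infinite values included. Both functions have minimum $0$, so $k=0$. This proves that $d=d'$.

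For each $L\in\LL_0$ choose $t_L$ with $d_L(t_L)=0$, and let $e_L$ be the first edge of $L$. As $L$ has no exits, $t_Ls_L^*s_{e_L}$ has the same initial and final projections as $s_{e_L}$. So there is an endomorphism $\phi$ of $A$ which sends each $s_{e_L}$ to $t_Ls_L^*s_{e_L}$ and fixes the other generators. We have $\phi(s_L)=t_Lp_L$, whence $\phi(T_L(f))=f(t_L)p_L$. Therefore $Z_L(d_L)\otimes_\phi A=0$, while $p_vA\otimes_\phi A\cong p_vA$ for all $v$. We conclude that $P\cong H\otimes_\phi A\cong P'$.
\end{proof}

\begin{theo}\label{classification}
For every countable directed graph $E$, the assignment
$$ (x,d)\longmapsto H(x,d) $$
is a bijection from the set of admissible pairs onto the set of isomorphism classes of countably generated Hilbert $C^*(E)$-modules.
\end{theo}
\begin{proof}
Injectivity is Lemma \ref{unique}. For surjectivity, suppose first that $H$ is reduced, and let $(\xi_k)$ be dense in $H$. By Lemma \ref{approximation} we can choose inductively a standard summand $H_n$ of $(H_1\oplus\cdots\oplus H_{n-1})^\perp$ such that $\xi_1,\ldots,\xi_n$ lie within $1/n$ of $H_1\oplus\cdots\oplus H_n$. Then $H=\bigoplus H_n$. By (\ref{noexit}), $H$ is the sum of a discrete module and modules $Z_L(f_L)$, $L\in\LL_0$. The number $n_L=\min f_L$ is finite because $H$ is reduced, and $Z_L(f_L)=(p_LA)^{n_L}\oplus Z_L(f_L-n_L)$. So we may arrange that $\min f_L=0$.

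Now let $H$ be arbitrary and $I=I_\infty(H)$. Apply the above to the reduced module $H/HI$, and write its discrete part as a sum of modules $p_v(A/I)$. We find a discrete $A$-module $P_0$ and functions $d_L$ with minimum $0$, vanishing unless $q_L\in I$ and $p_L\notin I$, such that $H$ and $P_0\oplus\bigoplus Z_L(d_L)$ are isomorphic modulo $I$. By Lemma \ref{absorb}(1) and (M2),
$$ H\cong H\oplus\ell^2(I)\cong P_0\oplus\ell^2(I)\oplus\bigoplus_LZ_L(d_L). $$
By (M1), $P_0\oplus\ell^2(I)\cong P(x)$ for some $x$. Since $I\subseteq I_\infty(P(x))\subseteq I_\infty(H)=I$, the pair $(x,d)$ is admissible.
\end{proof}

Direct sums are computed as follows.

\begin{cor}\label{sums}
Let $(x,d)$ and $(x',d')$ be admissible, and put
$$ n_L=\min(d_L+d'_L),\qquad x''=x+x'+\sum_Ln_L[p_L]. $$
Let $d''_L=0$ if $x''$ absorbs $p_L$, and $d''_L=d_L+d'_L-n_L$ otherwise. Then $H(x,d)\oplus H(x',d')\cong H(x'',d'')$.
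\end{cor}
\begin{proof}
Modulo $I_\infty(P(x+x'))$, each loop with $d_L+d'_L\neq0$ either disappears or has no exits. By (\ref{noexit}) and (M2), the direct sum is isomorphic to $P(x'')\oplus\bigoplus_{n_L<\infty}Z_L(d_L+d'_L-n_L)$. By (M1), the terms with $p_L\in I_\infty(P(x''))$ can be omitted.
\end{proof}

\section{The embedding order}

The hull-kernel topology records the inclusions between two-sided ideals. Its counterpart for modules is the relation of embeddability, which we now compute. For $x=\sum x_n$ and $y$ in $V_\sigma(E)$, with $x_n\in V(A)$, we write $x\sqsubseteq y$ if there are $y_0,y_1,\ldots\in V_\sigma(E)$ with
$$ y_0=y,\qquad y_{n-1}=x_n+y_n\quad(n\geq1). $$
Part 2 of the next lemma shows that this does not depend on the sequence chosen to represent $x$.

\begin{lemma}\label{complement}
Let $(y,d')$ be an admissible pair.
\begin{enumerate}
\item If $Q\subseteq H(y,d')$ is compact then $Q^\perp\cong H(y_1,d')$ for an admissible pair $(y_1,d')$ with $y=[Q]+y_1$.
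\item $P(x)$ embeds in $H(y,d')$ if and only if $x\sqsubseteq y$. In that case it embeds in $P(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Ad 1. By Theorem \ref{classification}, $Q^\perp\cong H(y_1,d'')$ for some admissible pair. The pair $([Q]+y_1,d'')$ is admissible by Lemma \ref{absorb}(3). By uniqueness it equals $(y,d')$.

Ad 2. Given an embedding, apply part 1 to the summands of $P(x)$ one after another. Conversely, the decompositions $P(y_{n-1})\cong P(x_n)\oplus P(y_n)$ give mutually orthogonal copies of the $P(x_n)$ in $P(y)$.
\end{proof}

\begin{lemma}\label{dimension}
Let $(x,d)$ be an admissible pair and $L\in\LL(E)$.
\begin{enumerate}
\item $\dim_LH(x,d)=c+d_L$, where $c\in\Nb$ is the constant value of $\dim_LP(x)$.
\item If $d_L\neq0$ then $Z_L(d_L)$ absorbs $q_L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Ad 1. A summand $Z_{L'}(d_{L'})\neq0$ with $L'\neq L$ can contribute only if there is a path from $L'$ to $L$. Then $p_L$ is equivalent to a subprojection of $q_{L'}$, so $x$ absorbs $p_L$ and $c=\infty$.

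Ad 2. Let $Z=Z_L(d_L)$ and $I=I_\infty(Z)$. If $q_L\notin I$ then $L$ is a loop with an exit in the quotient graph. By Lemma \ref{reduced}, $d_L=\dim_L(Z/ZI)$ is then constant, and hence zero.
\end{proof}

\begin{theo}\label{embedding}
Let $E$ be a countable directed graph, and let $(x,d)$ and $(y,d')$ be admissible pairs. For $L\in\LL(E)$ let $m_L$ be the least $m\in\Nb$ such that $d_L\leq m+d'_L$. Then $H(x,d)$ embeds in $H(y,d')$ if and only if there is $x_0\in V_\sigma(E)$ with
$$ x=x_0+\sum_{L:\,d_L\neq0}\infty[q_L]\qquad\text{and}\qquad x_0+\sum_Lm_L[p_L]\sqsubseteq y. $$
\end{theo}
\begin{proof}
Put $\Lambda=\{L:d_L\neq0\}$, and note that $m_L=0$ for $L\notin\Lambda$.

Suppose that $x_0$ exists. By Lemma \ref{dimension}(2), $H(x,d)\cong P(x_0)\oplus\bigoplus Z_L(d_L)$. For $k>m_L$ we have $\{d_L\geq k\}\subseteq\{d'_L\geq k-m_L\}$, so $Z_L(d_L)$ embeds in $(p_LA)^{m_L}\oplus Z_L(d'_L)$. By Lemma \ref{complement}(2), $P(x_0)\oplus\bigoplus(p_LA)^{m_L}$ embeds in $P(y)$. Together these give the required embedding.

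Conversely, suppose that $H(x,d)\subseteq H'=H(y,d')$, and write $P=P(x)$. Let $I$ be the ideal generated by $\{q_L:L\in\Lambda\}$, and let a bar denote the quotient by $I$. Since $I\subseteq I_\infty(P)$, each $L\in\Lambda$ is a loop without exits in the quotient graph.

Fix $L\in\Lambda$. By Lemma \ref{absorb}(4), $P=Q\oplus P'$ with $Q$ compact and $P'=P'N_L$. Let $Y$ be the complement of $Q$ in $H'$. By Lemmas \ref{complement}(1) and \ref{dimension}(1), $\dim_LY=c+d'_L$ for a constant $c\in\Nb$. As $Z_L(d_L)\subseteq Y$, we get $d_L\leq c+d'_L$, and so $m_L\leq c\leq\dim_LY$. By (\ref{noexit}), $\bar Y\bar J_L$ contains a copy of $(p_L\bar A)^{m_L}$. This copy is orthogonal to $\bar Q$. Since $\bar J_L\bar N_L=0$, it is also orthogonal to $\bar P'$ and to the copies obtained from the other loops in $\Lambda$.

Thus $\bar H'$ contains $\bar P\oplus\bigoplus_{L\in\Lambda}(p_L\bar A)^{m_L}$. Lifting the compact summands one at a time by Lemma \ref{lift}, we find in $H'$ a submodule isomorphic to $P(x_0)\oplus\bigoplus_{L\in\Lambda}(p_LA)^{m_L}$, where $P(x_0)$ is isomorphic to $P$ modulo $I$. Lemma \ref{complement}(2) gives the second condition. By (M2) and (M1),
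$$ P\cong P\oplus\ell^2(I)\cong P(x_0)\oplus\ell^2(I)\cong P(x_0)\oplus\bigoplus_{L\in\Lambda}(q_LA)^\infty, $$
which is the first.
\end{proof}

The closed right ideals of $A$ are the submodules of $A=\bigoplus_{v\in E^0}p_vA$. So the two theorems together give the following.

\begin{cor}\label{rightideals}
Let $E$ be a countable directed graph. The isomorphism classes of closed right ideals of $C^*(E)$ correspond bijectively to the admissible pairs $(x,d)$ for which there is $x_0\in V_\sigma(E)$ with
$$ x=x_0+\sum_{L:\,d_L\neq0}\infty[q_L]\qquad\text{and}\qquad x_0+\sum_L(\sup d_L)[p_L]\sqsubseteq\sum_{v\in E^0}[p_v]. $$
\end{cor}

We close this section by deducing the known two-sided theory. Let $J$ be a gauge-invariant ideal, and let $U=(U_L)$ be a family of proper open subsets of $\T$ with $U_L=\emptyset$ unless $q_L\in J$ and $p_L\notin J$. We denote by $I(J,U)$ the ideal generated by $J$ and all $T_L(C_0(U_L))$. Part 1 below is the description of \cite{cs}, for arbitrary countable graphs. Part 2 is \cite[Theorem 2.10]{hs}. Part 3 gives the closure operation of \cite[Theorem 3.4]{hs} and \cite{g}, in terms of the gauge-invariant ideals listed in \cite{bhrs}.

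\begin{cor}\label{twosided}
Let $E$ be a countable directed graph.
\begin{enumerate}
\item Each ideal of $C^*(E)$ equals $I(J,U)$ for a unique pair $(J,U)$. We have $I(J,U)\subseteq I(J',U')$ if and only if $J\subseteq J'$ and, for each $L$, either $U_L\subseteq U'_L$ or $p_L\in J'$.
\item The primitive ideals which are not gauge-invariant are the $R_{L,t}$ with $(L,t)\in\LL(E)\times\T$, and these are distinct.
\item Let $Y\subseteq\Prim(C^*(E))$, and let $J$ be the largest gauge-invariant ideal in $\bigcap Y$. A gauge-invariant primitive ideal lies in $\overline Y$ if and only if it contains $J$. The ideal $R_{L,t}$ lies in $\overline Y$ if and only if it contains $J$ and either $q_L\notin J$ or $t\in\overline{\{z:R_{L,z}\in Y\}}$.
\end{enumerate}
\end{cor}
\begin{proof}
Ad 1. By (M1), $\ell^2(I(J,U))\cong H(x,d)$, where $P(x)=\ell^2(J)$ and $d_L=\infty\cdot1_{U_L}$. So uniqueness follows from Theorem \ref{classification}. Now let $I$ be any ideal, and write $\ell^2(I)\cong H(x,d)$. The ideal $J=I_\infty(\ell^2(I))$ is generated by the projections in $I$, and it equals $I_\infty(P(x))$ by Lemma \ref{unique}. Since $P(x)=P(x)J$, we get $P(x)\cong\ell^2(J)$. If $d_L\neq0$ then $d_L=\dim_L\ell^2(I/J)$, which takes only the values $0$ and $\infty$. Thus $I=I(J,U)$ with $U_L=\{d_L\neq0\}$, and $J$ is the largest gauge-invariant ideal in $I$.

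For the inclusions we apply Theorem \ref{embedding}. Here $m_L=0$ if $U_L\subseteq U'_L$, and $m_L=\infty$ otherwise. The second condition of the theorem says that $P(x_0)=P(x_0)J'$, and that $p_L\in J'$ whenever $U_L\not\subseteq U'_L$. It forces $q_L\in J'$ whenever $U_L\neq\emptyset$, so the first condition gives $J\subseteq J'$. For the converse take $x_0=x$.

Ad 2. We have $R_{L,t}=I(N_L,U)$, where $U_L=\T\setminus\{t\}$ is the only non-empty member of $U$. So these ideals are distinct and not gauge-invariant. By part 1, an ideal which is not gauge-invariant contains $q_L$ but not $p_L$ for some $L$. An irreducible representation which kills $q_L$ but not $p_L$ is determined by its restriction to $p_LAp_L$, and this restriction is a character of $C(\T)$. So its kernel is some $R_{L,t}$.

Ad 3. By part 1 and the last observation, a primitive ideal $I$ contains $I(J,U)$ if and only if $J\subseteq I$ and, in case $I=R_{L,t}$, also $t\notin U_L$. If $q_L\in J$ and $p_L\notin J$, then $Y$ contains some $R_{L,z}$. So $\bigcap Y$, being the largest $I(J,U)$ contained in every member of $Y$, has $U_L=\T\setminus\overline{\{z:R_{L,z}\in Y\}}$ for these $L$. The claim follows.
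\end{proof}

\section{Examples}

Each of the following graphs has two vertices $v$ and $w$. We write $v$ and $w$ also for the classes $[p_v]$ and $[p_w]$.

\begin{example}\label{toeplitz}
Let $E_1$ have a loop $L$ at $v$ and one edge from $v$ to $w$. Then $A$ is the Toeplitz algebra, $[q_L]=w$, and the only relation in $V(A)$ is $v=v+w$. The elements of $V_\sigma(E_1)$ are
$$ nw,\qquad (n+1)v,\qquad nv+\infty w\qquad(0\leq n<\infty),\qquad\text{and}\qquad\infty v. $$
A function $d_L\neq0$ is allowed precisely for $x=nv+\infty w$. The class of $A$ is $v$, and $x\sqsubseteq v$ holds only for $x=v$ and $x=nw$ with $n\leq\infty$. By Corollary \ref{rightideals}, each right ideal is isomorphic to exactly one of
$$ A,\qquad(p_wA)^n\quad(0\leq n\leq\infty),\qquad Z_L(U)\quad(U\text{ open},\ U\neq\emptyset,\T). $$
The module $A\oplus(p_wA)^\infty$ does not embed in $A$. It is nevertheless Cuntz equivalent to $A$, since $A\oplus(p_wA)^n\cong A$ for all finite $n$.
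\end{example}

\begin{example}\label{su2}
Let $E_2$ be obtained from $E_1$ by adding a loop $L'$ at $w$. Then $A\cong C(SU_q(2))$ for $0<q<1$ \cite{hs1}, and $V_\sigma(E_2)=V_\sigma(E_1)$. Now $d_{L'}\neq0$ is allowed for $x=nw$ and $x=nv$ with $n$ finite. The right ideals are, up to isomorphism and without repetitions,
$$ Z_{L'}(f),\qquad Z_L(U),\qquad A\oplus Z_{L'}(g). $$
Here $f:\T\to\Nb$ is any lower semicontinuous function, $U\neq\emptyset,\T$ is open, and $g$ is a bounded lower semicontinuous function with minimum $0$. Each member of the third family embeds in $A$ and contains a copy of $A$. So there is a continuum of pairwise non-isomorphic right ideals, each of which embeds in all the others. All of them have the Cuntz class of the unit.
\end{example}

\begin{example}
Let $E_3$ have infinitely many edges from $v$ to $w$ and a loop $L$ at $w$. Then $A$ is the unitization of $J_L\cong C(\T)\otimes\K$. With $u=[1]$ we have
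$$ V(A)=\{kw:k\geq0\}\cup\{nu+kw:n\geq1,\ k\in\mathbb Z\}. $$
By Corollary \ref{rightideals}, the right ideals not contained in $J_L$ are, up to isomorphism, the modules $H(u-kw,d)$ with $0\leq k<\infty$, $\min d_L=0$ and $d_L\leq k$. They are pairwise non-isomorphic. Yet all of them have infinite dimension in every $\rho_{L,t}$, and dimension one in the only remaining irreducible representation.
\end{example}

\end{document}
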